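\documentclass[12pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Sa}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[The Discrete Monomial Carleson Theorem]{Discrete Analogues in Harmonic Analysis: A Short Proof of the Monomial Carleson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krause's theorem that, for $d\geq 2$, the operator
\[ \Ca_d f(x) := \sup_\lambda \Big| \sum_{m \neq 0} f(x-m) \frac{e^{2\pi i \lambda m^d}}{m} \Big| \]
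is bounded on $\ell^p(\Z)$. The proof covers all $1<p<\infty$ and allows maximal truncations. It consists of one $TT^*$ estimate for modulated averages, based on Weyl's inequality, one application of Plancherel's theorem, and one application of the classical vector-valued inequality for the maximal Hilbert transform. We also recover the pointwise convergence of the corresponding ergodic Hilbert transforms as $\lambda\to0^{\pm}$, and compute the limits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Bourgain's work on polynomial ergodic averages \cite{B}, discrete operators with polynomial structure have usually been studied by the circle method, followed by a multi-frequency multiplier theorem such as that of Ionescu and Wainger \cite{IW}. This paper concerns an operator that was first bounded in this way, but which turns out to need neither step.

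Stein \cite{S} and Stein--Wainger \cite{SW} proved $L^p$ bounds for singular integrals that are maximally modulated by polynomials with no linear term. On the integers, the basic example is
\[ \Ca_d f(x) := \sup_{\lambda\in\RR} \Big| \sum_{m \neq 0} f(x-m) \frac{e(\lambda m^d)}{m} \Big|, \qquad e(t):=e^{2\pi i t},\quad d\geq2. \]
After a partial result of Krause and Lacey \cite{KL}, Krause \cite{K1} showed that $\Ca_d$ is bounded on $\ell^p$ for $2-\frac1{d^2+1}<p<\infty$. We prove this in the following stronger form.

\begin{theorem}\label{MAIN}
Let $d\geq2$ and $1<p<\infty$. Then for all $f\in\ell^p(\Z)$,
\[ \Big\| \sup_{\lambda\in\RR}\,\sup_{N\geq1} \Big| \sum_{0<|m|\leq N} f(x-m) \frac{e(\lambda m^d)}{m} \Big| \,\Big\|_{\ell^p} \leq C_{d,p}\|f\|_{\ell^p}. \]
In particular, $\|\Ca_d f\|_{\ell^p}\leq C_{d,p}\|f\|_{\ell^p}$.
\end{theorem}

The statement is known, and our contribution is the proof. Krause and Roos \cite{KR1,KR2} reached all $p>1$ for even $d$, and Krause \cite{K2}, building on their work, treated all polynomials without linear term. The argument of \cite{KR1,KR2} uses two $TT^*$ estimates, a circle method approximation of the multiplier, Sobolev embedding in $\lambda$, the continuous Stein--Wainger estimates, a Rademacher--Menshov inequality, and the Ionescu--Wainger theorem. Very recently, Fragkos and Krause \cite{FK} proved a much stronger theorem, which allows arbitrary polynomials and variation norms. They establish a good-$\lambda$ inequality by means of a tree selection, a stopping time construction, and BMO estimates.

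Of all this we keep a single $TT^*$ estimate. Apart from the theorems of Plancherel, Hardy--Littlewood and Marcinkiewicz, the proof of Theorem \ref{MAIN} quotes two classical results: Weyl's inequality, and the $\ell^r$-valued inequality for the unmodulated maximal Hilbert transform.

The same estimates quickly give an ergodic theorem.

\begin{theorem}\label{pointwise}
Let $T$ be an invertible measure-preserving transformation of a $\sigma$-finite space $(X,\mu)$. Let $d\geq2$, $1<p<\infty$ and $f\in L^p(X)$, and let $Pf$ be the limit of the ergodic averages of $f$. Then for almost every $x$, the limit
\[ C_\lambda f(x):=\lim_{N\to\infty}\sum_{0<|m|\leq N} f(T^mx)\frac{e(\lambda m^d)}{m} \]
exists for all $\lambda\in\RR$, and
\[ \lim_{\lambda\to0^\pm}C_\lambda f(x)=
\begin{cases} C_0f(x) & \text{if $d$ is even},\\ C_0f(x)\pm\frac{\pi i}{d}Pf(x) & \text{if $d$ is odd}.\end{cases} \]
\end{theorem}

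Convergence as $\lambda\to0^+$ was obtained in \cite{K1}, for $p>2-\frac{1}{d^2+1}$, from an oscillation inequality. The formula shows that for odd $d$ the limit must in general be one-sided.

\medskip

The paper is organized as follows.

\S\ref{s:sketch} sets up the argument and records where its ideas come from;

\S\ref{s:prelim} collects the standard tools;

\S\ref{s:TT} contains the $TT^*$ estimate;

\S\ref{s:rat} treats rational modulation parameters;

\S\ref{s:comp} reduces general parameters to rational ones and proves Theorem \ref{MAIN};

\S\ref{s:pointwise} deduces Theorem \ref{pointwise}.

\section{Proof Overview}\label{s:sketch}

Write $\|t\|$ for the distance from $t$ to $\Z$. The \emph{height} of $\lambda\in\RR$ at a real scale $N\geq1$ is
\[ h_\lambda(N):=\min_{q\in\Z,\ q\geq1}\ \max\big\{q,\ N^d\|q\lambda\|\big\}. \]
It is non-decreasing in $N$, and
\begin{equation}\label{height}
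1\leq h_\lambda(N)\leq N^d,\qquad h_{a/q}(N)=q\quad\text{if $(a,q)=1$ and $N\geq q$}.
\end{equation}
For the upper bound, take $q=1$. For the identity, note that $N^d\|q'a/q\|\geq q$ unless $q$ divides $q'$.

We sort the terms of our sum by height. For an interval $I\subset(0,\infty)$, put
\[ S^\lambda_I f(x):=\sum_{|m|\in I}f(x-m)\frac{e(\lambda m^d)}{m}. \]
Throughout, $R$ ranges over $\{1,2,4,\dots\}$. We define
\[ \Sa_Rf:=\sup\big\{|S^\lambda_{[A,B]}f| \ :\ R\leq h_\lambda(A)\leq h_\lambda(B)<2R\big\}, \]
where the supremum is over real $\lambda$ and integers $1\leq A\leq B$. Since $h_\lambda$ is monotone, for any $\lambda$ and any integers $1\leq A\leq B$ we have
\begin{equation}\label{split}
|S^\lambda_{[A,B]}f|\leq\sum_{R>h_\lambda(A)/2}\Sa_Rf.
\end{equation}
It is therefore enough to bound the norm of $\Sa_R$ by a negative power of $R$.

Two operators control $\Sa_R$. The first is a maximal average,
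\[ \Ma_Rf(x):=\sup\Big\{\frac1N\Big|\sum_{m\in J}f(x-m)e(\lambda m^d)\Big| \ :\ h_\lambda(N)\geq R,\ J\subset[-N,N]\Big\}, \]
where $\lambda$, $N$ and the interval $J$ all vary. The second involves only rational parameters:
\[ \Ha_Rf:=\sup\big\{|S^{a/q}_{(t,\infty)}f| \ :\ (a,q)=1,\ R\leq q<2R,\ t\geq4R^2\big\}. \]
The proof has four steps.
\begin{enumerate}
\item By $TT^*$, the $\ell^2$ norm of $\Ma_R$ is $O(R^{-c})$.
\item $\Ha_Rf$ is pointwise $O(\Ma_Rf+\Ma_Rg)$ for a single function $g$ with $|\hat g|\leq\pi|\hat f|$. So the $\ell^2$ norm of $\Ha_R$ is also $O(R^{-c})$.
\item $\Ha_Rf$ is at most the maximum of $O(R^3)$ ordinary maximal Hilbert transforms of functions of modulus $|f|$. So its $\ell^p$ norm is $O(R^\epsilon)$ for every $\epsilon>0$.
\item On all but $O(\log 2R)$ of the dyadic scales that occur in $\Sa_R$, one may replace $\lambda$ by a rational. Each remaining scale is controlled by $\Ma_R$, and interpolation finishes the proof.
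\end{enumerate}

Much of this has precedent. The height is essentially the monomial case of the coefficient norm of \cite{K2}, where the decomposition \eqref{split} is also made. Step (1) follows the pattern of \cite{SW}, and its use of the coefficient of $m^{d-1}$ comes from the fixed-scale arguments of \cite[\S6]{K1} and \cite[\S4]{KR1}. Step (2) is a multi-frequency form of the identity behind Cotlar's inequality; related factorizations appear in \cite{KL,K1,KR1,KR2}. Step (3) is an instance of the familiar principle that the maximum of finitely many singular integrals costs little, see for example \cite{KaL,FKL}. Its closest relative is in \cite{FK}, where the modulation is also moved onto $f$, and a union bound over rational phases is paid for with BMO estimates. Versions of step (4) occur in \cite{KR2,FK}.

The savings come from two places. Step (1) is proved for all scales and all parameters of large height at once, so that it does the work of the minor arc, Gauss sum and oscillatory integral estimates together. Step (3), which takes a few lines, replaces the Ionescu--Wainger theory.

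\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The degree $d\geq2$ is fixed. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ depending only on $d$; any further dependence is shown by subscripts. Functions on $\Z$ belong to some $\ell^p$ with $p<\infty$, so the sums $S_I^\lambda f$ converge absolutely. We put $\hat f(\beta):=\sum_nf(n)e(-\beta n)$ and
\[ Mf(x):=\sup_{N\geq1}\frac1N\sum_{|m|\leq N}|f(x-m)|,\qquad H^*f(x):=\sup_{t>0}\Big|\sum_{|m|>t}\frac{f(x-m)}{m}\Big|. \]
Note that $\Ma_Rf\leq Mf$.

\subsection{Exponential Sums}
We use Weyl's inequality in its inverse form.

\begin{lemma}[Weyl]\label{weyl}
There is $C_0=C_0(d)\geq1$ with the following property. Let $0<\delta\leq1/2$ and $N\geq1$, let $J\subset[-N,N]$ be an interval, and let $\alpha_0,\dots,\alpha_d\in\RR$. If
\[ \Big|\sum_{m\in J}e(\alpha_dm^d+\dots+\alpha_1m+\alpha_0)\Big|\geq\delta N, \]
then some integer $1\leq q\leq\delta^{-C_0}$ satisfies $\|q\alpha_i\|\leq\delta^{-C_0}N^{-i}$ for $1\leq i\leq d$.
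\end{lemma}

This is \cite[Proposition 4.3]{GT}, after a change of basis. If $J\cap\Z=\{m_0+1,\dots,m_0+L\}$, then $\delta N\leq L\leq 3N$, and that proposition gives the conclusion for the coefficients $\beta_j$ of the phase in the basis $\binom{m-m_0}{j}$. Since $d!\,\alpha_i=\sum_{j\geq i}n_{ij}\beta_j$ with integers $n_{ij}=O(N^{j-i})$, it remains to multiply $q$ by $d!$.

The next lemma is a standard one, going back to Vinogradov (compare \cite[\S3]{GT}).

\begin{lemma}\label{vino}
Let $D\geq1$, $N\geq2D$ and $0<\epsilon\leq\frac1{32D}$. Suppose that $\|\theta u\|\leq\epsilon$ for at least $N/D$ integers $u\in[-2N,2N]$. Then some integer $1\leq r\leq8D$ satisfies $\|r\theta\|\leq128D^2\epsilon/N$.
\end{lemma}

\begin{proof}
Two of these integers differ by some $1\leq r\leq8D$, so $\beta:=\|r\theta\|\leq2\epsilon$. We may assume $\beta>0$. As $u\in[-2N,2N]$ runs through a residue class modulo $r$, the numbers $\theta u$ agree modulo $1$ with a real progression of step $\pm\beta$ and diameter at most $4N\beta/r$. This progression meets at most $4N\beta/r+2$ of the intervals $[n-\epsilon,n+\epsilon]$, $n\in\Z$, each in at most $2\epsilon/\beta+1\leq4\epsilon/\beta$ points. Summing over the $r$ classes,
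\[ \frac ND\leq(4N\beta+2r)\frac{4\epsilon}{\beta}\leq\frac N{2D}+\frac{64D\epsilon}{\beta}, \]
which rearranges to the claim.
\end{proof}

\subsection{A Vector-Valued Inequality}

\begin{lemma}\label{vv}
For $1<p,r<\infty$ and any finite family of functions $f_n$ on $\Z$,
\[ \Big\|\Big(\sum_n(H^*f_n)^r\Big)^{1/r}\Big\|_{\ell^p}\lesssim_{p,r}\Big\|\Big(\sum_n|f_n|^r\Big)^{1/r}\Big\|_{\ell^p}. \]
\end{lemma}

On the line, this inequality holds for the Hilbert transform $H_\RR$ by \cite{BCP} and for the Hardy--Littlewood maximal function $M_\RR$ by \cite{FS}. It then holds for $H^*_\RR$ by Cotlar's inequality $H_\RR^*F\lesssim M_\RR(H_\RR F)+M_\RR F$; see \cite[Chapter 5]{G} for all three facts. To pass to $\Z$, let $F$ equal $f(n)$ on $[n-\frac12,n+\frac12)$. The discrete and continuous kernels differ by $O(m^{-2})$ at distance $|m|\geq2$, so $H^*f(x)\lesssim H^*_\RR F(y)+M_\RR F(y)$ whenever $|y-x|<\frac12$.

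\subsection{Summation by Parts}

\begin{lemma}\label{sbp}
Suppose that $h_\lambda(t)\geq R$, and that $w:\Z\to\mathbb C$ is such that $m^2w(m)$ is bounded. Then
\[ \Big|\sum_mw(m)e(\lambda m^d)f(x-m)\Big|\leq V_t(w)\,\Ma_Rf(x), \]
where $V_t(w):=\sum_m(t+|m|)\,|w(m)-w(m+1)|$.
\end{lemma}

\begin{proof}
Define $s:\Z\to\mathbb C$ by $s(0)=0$ and $s(m)-s(m-1)=e(\lambda m^d)f(x-m)$. Since $h_\lambda(t+|m|)\geq R$, we have $|s(m)|\leq(t+|m|)\Ma_Rf(x)$. The sum on the left equals $\sum_ms(m)(w(m)-w(m+1))$.
\end{proof}

\section{Averages of Large Height: A $TT^*$ Argument}\label{s:TT}

All of the decay in this paper comes from the following estimate.

\begin{proposition}\label{avg}
There is $c=c(d)\in(0,1)$ such that $\|\Ma_Rf\|_{\ell^2}\lesssim R^{-c}\|f\|_{\ell^2}$.
\end{proposition}

\subsection{Linearization}
Since $\Ma_Rf\leq Mf$, we may assume that $R$ is large in terms of $d$. Define $Q$ and $\delta$ by
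\[ R=Q^{4d},\qquad Q=\delta^{-C_0}, \]
with $C_0$ as in Lemma \ref{weyl}. It suffices to bound the linear operator
\[ Tf(x):=\frac1{N_x}\sum_{m\in J_x}f(x-m)e(\lambda_xm^d), \]
uniformly over all choices of $\lambda_x$, $N_x$ and intervals $J_x\subset[-N_x,N_x]$ with $h_{\lambda_x}(N_x)\geq R$. By \eqref{height}, every $N_x$ is at least $Q^4$. The kernel of $TT^*$ is
\begin{equation}\label{kernel}
K(x,y)=\frac1{N_xN_y}\sum_{m\in J_y\cap(J_x-x+y)}e\big(\lambda_x(m+x-y)^d-\lambda_ym^d\big).
\end{equation}
We have $|K(x,y)|=|K(y,x)|$, and
\begin{equation}\label{trivial}
|K(x,y)|\leq\frac3{N_x}\mathbf 1_{|x-y|\leq2N_x}\qquad\text{if }N_y\leq N_x.
\end{equation}
For most $y$, this bound can be improved by a factor of $\delta$.

\begin{lemma}\label{exceptional}
For every $x$, the set
\[ E_x:=\{y \ :\ N_y\leq N_x,\ |K(x,y)|\geq\delta/N_x\} \]
has at most $\delta N_x$ elements.
\end{lemma}

\begin{proof}
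Suppose not. The set $E_x$ is finite by \eqref{trivial}, so we may choose $z\in E_x$ for which $L:=N_z$ is smallest. We will show that $h_{\lambda_z}(L)<R$, which is a contradiction.

For $y\in E_x$, the sum in \eqref{kernel} runs over a subinterval of $[-N_y,N_y]$ and has modulus at least $\delta N_y$. The coefficients of $m^d$ and $m^{d-1}$ in its phase are $\lambda_x-\lambda_y$ and $d\lambda_x(x-y)$. Since $d-1\geq1$ and $N_y\geq L$, Lemma \ref{weyl} gives an integer $1\leq q_y\leq Q$ with
\[ \|q_y(\lambda_x-\lambda_y)\|\leq QL^{-d},\qquad\|q_yd\lambda_x(x-y)\|\leq QL^{1-d}. \]
Some value $q$ is taken by $q_y$ for at least $\delta N_x/Q\geq N_x/Q^2$ elements $y\in E_x$. Apply Lemma \ref{vino} with
\[ \theta=qd\lambda_x,\qquad N=N_x,\qquad D=Q^2,\qquad\epsilon=QL^{1-d}\leq Q^{-3}. \]
We obtain an integer $1\leq r\leq8Q^2$ with
\[ \|rqd\lambda_x\|\lesssim Q^5L^{1-d}/N_x\leq Q^5L^{-d}. \]
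The positive integer $n:=rqd\,q_z$ is then $O(Q^4)$, and
\[ \|n\lambda_z\|\leq q_z\|rqd\lambda_x\|+rqd\,\|q_z(\lambda_x-\lambda_z)\|\lesssim Q^6L^{-d}. \]
Hence $h_{\lambda_z}(L)\lesssim Q^6$. As $R\geq Q^8$ and $Q$ is large, it follows that $h_{\lambda_z}(L)<R$.
\end{proof}

\subsection{The Proof of Proposition \ref{avg}}
By \eqref{trivial} and Lemma \ref{exceptional},
\[ \sum_{y:\,N_y\leq N_x}|K(x,y)|^3\leq5N_x\Big(\frac\delta{N_x}\Big)^3+\delta N_x\Big(\frac3{N_x}\Big)^3\lesssim\frac{\delta}{N_x^{2}}. \]
The symmetry of $|K|$ and H\"older's inequality on $\{y:|x-y|\leq2N_x\}$ now give, for finitely supported $g$,
\begin{align*}
\|T^*g\|_{\ell^2}^2&\leq2\sum_x|g(x)|\sum_{y:\,N_y\leq N_x}|K(x,y)|\,|g(y)|\\
&\lesssim\delta^{1/3}\sum_x|g(x)|\,\big(M(|g|^{3/2})(x)\big)^{2/3}\lesssim\delta^{1/3}\|g\|_{\ell^2}^2.
\end{align*}
The last step uses Cauchy--Schwarz and the boundedness of $M$ on $\ell^{4/3}$. Thus $T$ has norm $O(\delta^{1/6})=O(R^{-c})$, with $c=1/(24dC_0)$. \qed

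\section{Rational Parameters: Two Maximal Inequalities}\label{s:rat}

In this section we estimate $\Ha_R$, with a gain on $\ell^2$ and with an arbitrarily small loss on $\ell^p$.

\begin{proposition}\label{ratL2}
With $c$ as in Proposition \ref{avg}, $\|\Ha_Rf\|_{\ell^2}\lesssim R^{-c}\|f\|_{\ell^2}$.
\end{proposition}

\begin{proposition}\label{ratLp}
For $1<p<\infty$ and $\epsilon>0$, $\|\Ha_Rf\|_{\ell^p}\lesssim_{p,\epsilon}R^\epsilon\|f\|_{\ell^p}$.
\end{proposition}

\subsection{The Proof of Proposition \ref{ratL2}}
Fix an even $\chi\in C_c^\infty(-\frac12,\frac12)$ that equals $1$ near the origin, and set
\[ \phi(u):=\int\chi(\xi)e(u\xi)\,d\xi,\qquad k(u):=-\pi i\int\sgn(\xi)\chi(\xi)e(u\xi)\,d\xi. \]
Integration by parts gives $uk(u)-1=\int_0^\infty\chi'(\xi)\cos(2\pi u\xi)\,d\xi$, which is a Schwartz function. Hence
\[ \rho(u):=u^{-1}\mathbf 1_{|u|>1}-k(u) \]
is smooth except for jumps at $\pm1$, and $\rho$ and $\rho'$ are bounded and rapidly decreasing. For $t\geq1$ write $\phi_t(m):=t^{-1}\phi(m/t)$, and define $k_t$ and $\rho_t$ likewise. Then
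\begin{equation}\label{kernels}
m^{-1}\mathbf 1_{|m|>t}=\rho_t(m)+k_t(m),\qquad V_t(\rho_t)+V_t(\phi_t)\lesssim1.
\end{equation}
Indeed, the differences that occur in $V_t$ are $O(t^{-2}(1+|m|/t)^{-3})$, except for $O(1)$ of them at the jumps, where $|m|\leq t+1$ and the difference is $O(1/t)$.

Let $\Theta$ be the set of rationals with denominator less than $2R$. Its points are more than $1/(4R^2)$ apart, so we may define $g\in\ell^2$ by
\[ \hat g(\theta+\xi):=-\pi i\sgn(\xi)\hat f(\theta+\xi)\qquad\text{for }\theta\in\Theta,\ |\xi|<\frac1{8R^2}, \]
and $\hat g:=0$ elsewhere. By Plancherel, $\|g\|_{\ell^2}\leq\pi\|f\|_{\ell^2}$.

Let $t\geq4R^2$ and $\theta\in\Theta$. At the point $\theta+\xi$, $|\xi|\leq\frac12$, the sequences $\phi_t(m)e(\theta m)$ and $k_t(m)e(\theta m)$ have Fourier transforms $\chi(t\xi)$ and $-\pi i\sgn(\xi)\chi(t\xi)$. Both vanish unless $|\xi|<1/(8R^2)$, and therefore
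\[ \sum_mk_t(m)e(\theta m)f(x-m)=\sum_m\phi_t(m)e(\theta m)g(x-m). \]
Now let $(a,q)=1$ and $R\leq q<2R$. The sequence $e(am^d/q)$ has period $q$, so it is a linear combination of the sequences $e(\theta m)$ with $\theta\in\frac1q\Z\subset\Theta$. It may thus replace $e(\theta m)$ in the last identity, and \eqref{kernels} yields
\[ S^{a/q}_{(t,\infty)}f(x)=\sum_m\rho_t(m)e(am^d/q)f(x-m)+\sum_m\phi_t(m)e(am^d/q)g(x-m). \]
By \eqref{height}, $h_{a/q}(t)=q\geq R$. Since $g$ does not depend on $a$, $q$ or $t$, Lemma \ref{sbp} and \eqref{kernels} give
\[ \Ha_Rf\lesssim\Ma_Rf+\Ma_Rg, \]
and we conclude by Proposition \ref{avg}. \qed

\subsection{The Proof of Proposition \ref{ratLp}}
For integers $0\leq a,b<q<2R$, put
\[ f_{a,b,q}(y):=e\big(a(b-y)^d/q\big)f(y). \]
There are at most $8R^3$ such functions, and each has modulus $|f|$. If $x\equiv b\pmod q$, then $e(am^d/q)f(x-m)=f_{a,b,q}(x-m)$ for all $m$. So for any $1<r<\infty$,
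\[ \Ha_Rf\leq\max_{a,b,q}H^*f_{a,b,q}\leq\Big(\sum_{a,b,q}(H^*f_{a,b,q})^r\Big)^{1/r}. \]
By Lemma \ref{vv}, $\|\Ha_Rf\|_{\ell^p}\lesssim_{p,r}R^{3/r}\|f\|_{\ell^p}$. Take $r>\max\{1,3/\epsilon\}$. \qed

\section{Completing the Proof}\label{s:comp}

It remains to compare $\Sa_R$ with the operators that we have estimated. The comparison is pointwise.

\begin{lemma}\label{approx}
We have $\Sa_Rf\lesssim\log(2R)\,\Ma_Rf+R^{-1}Mf+\Ha_Rf$.
\end{lemma}

\begin{proof}
Let $\lambda,A,B$ be as in the definition of $\Sa_R$, and set
\[ N:=\frac B{2R},\qquad I:=[A,B]\cap(4R^2,N]. \]
The integers of $[A,B]\setminus I$ form at most two disjoint blocks $[A',B']$, each with $B'\leq4R^2A'$ and $h_\lambda(A')\geq R$. The weight $w(m)=m^{-1}\mathbf 1_{A'\leq|m|\leq B'}$ has $V_{A'}(w)\lesssim1+\log(B'/A')$. By Lemma \ref{sbp}, these blocks contribute $O(\log(2R)\Ma_Rf)$.

We are left with $S_I^\lambda f$, and may assume that $I$ is nonempty, so that $h_\lambda(N)\geq R$. Since $h_\lambda(B)<2R$, there are integers $a$ and $1\leq q<2R$ with
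\[ |q\lambda-a|<2RB^{-d}\leq\frac1{2RN^d}. \]
Dividing by $(a,q)$, we may take $a$ and $q$ coprime. Then $N^d\|q\lambda\|<1$, so $h_\lambda(N)\geq R$ forces $q\geq R$. For $0<|m|\leq N$,
\[ \Big|\frac{e(\lambda m^d)-e(am^d/q)}{m}\Big|\leq2\pi\Big|\lambda-\frac aq\Big|N^{d-1}\lesssim\frac1{RN}. \]
Hence $S^\lambda_If=S^{a/q}_If+O(R^{-1}Mf)$. Finally, $S_I^{a/q}f$ is the difference of two tails $S^{a/q}_{(t,\infty)}f$ with $t\geq4R^2$, so $|S_I^{a/q}f|\leq2\Ha_Rf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Lemma \ref{approx} and Propositions \ref{avg} and \ref{ratL2} give
\[ \|\Sa_Rf\|_{\ell^2}\lesssim R^{-c/2}\|f\|_{\ell^2}. \]
Lemma \ref{approx}, Proposition \ref{ratLp} and the bound $\Ma_Rf\leq Mf$ give
\[ \|\Sa_Rf\|_{\ell^{p_1}}\lesssim_{p_1,\epsilon}R^\epsilon\|f\|_{\ell^{p_1}},\qquad1<p_1<\infty,\quad\epsilon>0. \]
Given $p\neq2$, fix $p_1\in(1,\infty)$ and $\vartheta\in(0,1)$ with $\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_1}$. Then take $\epsilon$ so small that $c_p:=(1-\vartheta)c/2-\vartheta\epsilon$ is positive. Since $\Sa_R$ is sublinear, Marcinkiewicz interpolation yields
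\begin{equation}\label{decay}
\|\Sa_Rf\|_{\ell^p}\lesssim_pR^{-c_p}\|f\|_{\ell^p}.
\end{equation}
This also holds for $p=2$, with $c_2:=c/2$. The bounds are summable over dyadic $R$, and the theorem follows from \eqref{split} with $A=1$.
\end{proof}

\section{Pointwise Convergence}\label{s:pointwise}

We finish by deducing Theorem \ref{pointwise} from \eqref{decay} and two classical facts about $f\in L^p(X)$, $1<p<\infty$. The forward and backward ergodic averages of $f$ both converge to $Pf$ almost everywhere, and the ergodic Hilbert transform $C_0f$ exists almost everywhere (Cotlar's theorem \cite{Cot,Cal}).

\begin{proof}[Proof of Theorem \ref{pointwise}]
Define $S^\lambda_I$ and $\Sa_R$ on $X$ by writing $f(T^mx)$ in place of $f(x-m)$, so that \eqref{split} still holds. Calder\'on's transference principle \cite{Cal}, applied with $B$ bounded and followed by monotone convergence, carries \eqref{decay} over to $L^p(X)$. Hence $\sum_R\Sa_Rf<\infty$ almost everywhere. For each rational $a/q$, the limit $C_{a/q}f$ exists almost everywhere: apply Cotlar's theorem to the function $f(x)e(ab^d/q)$ on $X\times\Z/q\Z$ and the map $(x,b)\mapsto(Tx,b+1)$. Fix a point $x$ at which all of these statements hold and both ergodic averages converge to $Pf(x)$.

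If $\lambda$ is irrational, then $h_\lambda(A)\to\infty$ as $A\to\infty$. By \eqref{split}, the partial sums defining $C_\lambda f(x)$ form a Cauchy sequence. Thus $C_\lambda f(x)$ exists for every $\lambda$.

Next fix $W\geq1$. For $0<|\lambda|\leq\frac1{2W}$, define $N$ by $N^d|\lambda|=W$. Every $1\leq q\leq W$ has $N^d\|q\lambda\|=qW$, so $h_\lambda(N)\geq W$. By \eqref{split}, the terms with $|m|>N$ contribute at most $\sum_{R>W/2}\Sa_Rf(x)$ to $C_\lambda f(x)$. This bound is independent of $\lambda$ and tends to $0$ as $W\to\infty$. The other terms sum to
\[ \sum_{0<|m|\leq N}\frac{f(T^mx)}m+\frac1N\sum_{0<|m|\leq N}f(T^mx)\,G\Big(\frac mN\Big),\qquad G(u):=\frac{e(\pm Wu^d)-1}{u}, \]
where $\pm$ is the sign of $\lambda$. As $\lambda\to0^\pm$ we have $N\to\infty$. Since $G$ is smooth, summation by parts shows that this expression tends to
\[ C_0f(x)+Pf(x)\int_{-1}^1G(u)\,du. \]
For even $d$ the integral vanishes. For odd $d$ it equals $\pm\frac{2i}d\int_0^{2\pi W}\frac{\sin v}v\,dv$, which tends to $\pm\frac{\pi i}d$. Letting $W\to\infty$ completes the proof.
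\end{proof}

\end{document}
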